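\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth 20mm  \advance\oddsidemargin -10mm
\advance\textheight 30mm \advance\topmargin -18mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\hu}{\hat u}
\newcommand{\hp}{\hat\psi}
\newcommand{\eps}{\varepsilon}

\title{Elliptic lattice equations of orders 3, 4, 6\\
and the absence of difference substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To an elliptic curve with an automorphism of order $m$ we attach an autonomous scalar evolution lattice equation of order $m$. The cases $m=1,2$ are the Yamilov and Adler lattices, and $m=3,4,6$ give new equations. Each has a zero curvature representation, a Hamiltonian structure and an infinite commutative hierarchy. We prove that none of them admits a non-point difference substitution into an autonomous scalar lattice equation. For $m=2$ this confirms a conjecture of Adler.
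\end{abstract}

\section{Introduction}

Integrable evolution lattice equations
\[
 v_{,t}=f(v_{-m},\dots,v_m),\quad v_j=v(t,n+j),
\]
were classified by Yamilov for the order $m=1$ \cite{Y83,Y06}. The principal equation of his list is the elliptic lattice
\begin{equation}\label{Yam}
 v_{,t}=\frac{H(v,v_1)}{v_1-v_{-1}}-\frac12\partial_{v_1}H(v,v_1),
\end{equation}
where $H$ is a symmetric biquadratic polynomial. For $m\ge2$, classification results concern special classes of equations, see e.g.\ \cite{GYL,MNW}. An elliptic equation of order 2,
\begin{equation}\label{Adl}
 v_{,t}=\frac{H(v_{-1},v)H(v,v_1)(v_2-v_{-2})}
 {P(v_{-2},v_{-1},v,v_1)P(v_{-1},v,v_1,v_2)},
\end{equation}
with $P$ affine-linear, was derived by Adler \cite{A18} from the symmetries of 7-point equations on the triangular lattice. Its higher symmetries and zero curvature representation were left there as open problems. Adler also found substitutions which take the trigonometric and rational forms of (\ref{Adl}) to one common lattice equation, and conjectured that the elliptic form admits no substitution.

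This paper contains three results.
\begin{itemize}\setlength{\itemsep}{-2pt}
\item[---] Equations (\ref{Yam}) and (\ref{Adl}) are the cases $m=1,2$ of one formula (\ref{main}), in which $m$ is the order of an automorphism of the curve. It gives equations of orders 3 and 6 on the equianharmonic curve and of order 4 on the lemniscatic curve. They are not higher symmetries of equations of lower order. To our knowledge, they are the first elliptic scalar lattices of order above 2 with this property, apart from stretched copies of (\ref{Yam}) and (\ref{Adl}).
\item[---] All these equations, including (\ref{Adl}), have a zero curvature representation, a B\"acklund transformation, and infinitely many commuting Hamiltonian symmetries and conservation laws.
\item[---] None of them admits a difference substitution of positive order into an autonomous scalar lattice equation. In particular, Adler's conjecture is true.
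\end{itemize}

Several ingredients are known. We use the quad-equation $Q_4$ \cite{A98,ABS} and its Lax matrix \cite{N02,AS}. Equation (\ref{Yam}) is a symmetry of $Q_4$ \cite{TTX,LPSY}, and its symplectic operator is given in \cite{MWX}. The generation of symmetries from two B\"acklund transformations with equal parameters is due to Rasin and Schiff \cite{RS}; see also \cite{A24}. Roots of unity were used to obtain autonomous lattices by Garifullin and Yamilov \cite{GY}, who found rational examples of orders 2 and 3; our use of automorphisms is the elliptic counterpart of their idea. The link between substitutions and gauge transformations of Lax pairs goes back to Drinfeld and Sokolov, and is used in \cite{BI} to construct substitutions. Here it serves to exclude them. For $m=1$ the absence of substitutions is mentioned in \cite{A18} as a known fact, and we claim no novelty in that case.

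Section \ref{s:scheme} constructs a hierarchy with $m$-periodic coefficients on an arbitrary curve. Section \ref{s:aut} extracts the autonomous equations from it. Section \ref{s:subs} is devoted to substitutions.

\section{General scheme}\label{s:scheme}

We place the variables $u_n$ on a staircase in the $m$-dimensional $Q_4$ lattice, and express through them the symmetries attached to the $m$ lattice directions.

\subsection{The quad-equation}

Let $r(x)=4x^3-g_2x-g_3$, let $E$ be the curve $y^2=r(x)$ uniformized by $(\wp,\wp')$, and let $E_2=\{\omega\in E:2\omega=0\}$. The identities of sections \ref{s:scheme}, \ref{s:aut} are algebraic, so they hold for degenerate $\wp$ as well. Put
\[
 h_\alpha=\frac{H}{\wp'(\alpha)},\quad
 H(u,\psi)=\Bigl(u\psi+a(u+\psi)+\frac{g_2}4\Bigr)^2-(u+\psi+a)(4au\psi-g_3),
 \quad a=\wp(\alpha).
\]
Then $h_{-\alpha}=-h_\alpha$ and $h_\alpha=-(u-\psi)^2/(2\alpha)+O(\alpha)$. By the addition theorem,
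\begin{equation}\label{roots}
 h_\alpha(\wp(x),\psi)=0,\quad \partial_\psi h_\alpha(\wp(x),\psi)=\mp\wp'(x)
 \quad\text{at}\quad \psi=\wp(x\pm\alpha).
\end{equation}

We identify a polynomial $S=s_0+s_1\psi+s_2\psi^2$ with the vector field $S\partial_\psi\in\sll$, and write $M_*S$ for its image under a M\"obius map $M$. The form $\langle S,\tilde S\rangle=s_0\tilde s_2+s_2\tilde s_0-\frac12s_1\tilde s_1$ is invariant, and
\[
 \langle S,(\psi-p)^2\rangle=S(p),\quad M_*(\psi-p)^2=(\psi-Mp)^2/M'(p).
\]
The field $D_{p,q}=(\psi-p)(\psi-q)/(p-q)$ satisfies $M_*D_{p,q}=D_{Mp,Mq}$. Define
\[
 Y_\alpha(u;p,q)=\langle h_\alpha(u,\cdot),D_{p,q}\rangle
 =\frac{h_\alpha(u,p)}{p-q}-\frac12\partial_ph_\alpha(u,p).
\]
Note that $\partial_pY_\alpha=-h_\alpha(u,q)/(p-q)^2$ and $\partial_qY_\alpha=h_\alpha(u,p)/(p-q)^2$.

Let $\alpha_1+\alpha_2+\alpha_3=0$. The points $(a_i,A_i)=(\wp(\alpha_i),\wp'(\alpha_i))$ lie on a line $y=k_1x+k_0$. With $e_s$ the elementary symmetric polynomials of $x_0,\dots,x_3$, put
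\begin{multline}\label{Q}
 Q=k_1\Bigl(e_4+\frac{g_3}2e_1+\frac{g_2^2}{16}\Bigr)
  +k_0\Bigl(e_3-\frac{g_2}4e_1-g_3\Bigr)\\
  -\sum\bigl(k_1a_ja_l+k_0(a_j+a_l)\bigr)(x_0x_i+x_jx_l),
\end{multline}
where $(i,j,l)$ runs over the cyclic permutations of $(1,2,3)$. Denote by $Q_{\alpha,\beta}(u,\hu,\psi,\hp)$ this polynomial for $(\alpha_1,\alpha_2,\alpha_3)=(\alpha,-\beta,\beta-\alpha)$. It is the polynomial (Q4) of \cite[Theorem 1]{ABS} divided by $a_1-a_2$. The edges $(u,\hu)$, $(\psi,\hp)$ carry the label $\alpha$, and the edges $(u,\psi)$, $(\hu,\hp)$ carry $\beta$.

We take two facts from \cite[Theorem 1, Propositions 5, 6]{ABS}. First, the equation $Q=0$ is 3D-consistent: it can be imposed on all faces of a cube, with arbitrary values at one vertex and its three neighbors. Second, $Q_\psi Q_{\hp}-QQ_{\psi\hp}=\kappa h_\alpha(u,\hu)$ with a constant $\kappa$. The coefficient of $u^2\hu^2$ gives $\kappa=A_1A_2A_3$. Since (\ref{Q}) has the symmetry of a tetrahedron, the same identity holds for every pair of variables. Thus, on $Q=0$,
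\begin{equation}\label{biq}
\begin{gathered}
 Q_\psi Q_{\hp}=\kappa h_\alpha(u,\hu),\quad
 Q_{\hu}Q_{\hp}=-\kappa h_\beta(u,\psi),\quad
 Q_uQ_\psi=-\kappa h_\beta(\hu,\hp),\\
 Q_{\hu}Q_\psi=\kappa h_{\beta-\alpha}(u,\hp),\quad
 Q_uQ_{\hp}=\kappa h_{\beta-\alpha}(\hu,\psi).
\end{gathered}
\end{equation}

The equation $Q_{\alpha,\beta}=0$ defines a M\"obius map $L=L_{\alpha,\beta}(u,\hu):\psi\mapsto\hp$, invertible if $\alpha,\beta,\beta-\alpha\notin E_2$. Ratios of the relations (\ref{biq}) give
\begin{gather}
\label{dL}
 \frac{\partial\hp}{\partial u}\Big|_{\psi}=\frac{h_\beta(\hu,\hp)}{h_\alpha(u,\hu)},\qquad
 \frac{\partial\psi}{\partial\hu}\Big|_{\hp}=\frac{h_\beta(u,\psi)}{h_\alpha(u,\hu)},\\
\label{push}
 L_*h_\beta(u,\cdot)=h_{\beta-\alpha}(u,\cdot),\qquad
 L_*h_{\beta-\alpha}(\hu,\cdot)=h_\beta(\hu,\cdot),\\
\label{side}
 \frac{d\hu}{du}\Big|_{\psi,\hp}
 =\frac{h_{\beta-\alpha}(\hu,\psi)}{h_\beta(u,\psi)}
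 =\frac{h_\beta(\hu,\hp)}{h_\beta(u,\psi)L'(\psi)}.
\end{gather}
For $\omega\in E_2$ let $M_\omega$ be the M\"obius involution $\wp(x)\mapsto\wp(x+\omega)$. By (\ref{roots}), and because (\ref{push}) determines $L$,
\begin{equation}\label{half}
 h_{\alpha+\omega}(u,\cdot)=M_{\omega*}h_\alpha(u,\cdot),\quad
 L_{\alpha,\beta+\omega}=M_\omega L_{\alpha,\beta}M_\omega.
\end{equation}

Two expansions will be needed; in both $h=h_\alpha(u,\hu)$. For $\beta\to0$, with $y=\psi-u$ and $\hat y=\hp-\hu$,
\begin{equation}\label{exp0}
 Q\propto y\hat y+\beta(2h+y\,\partial_uh+\hat y\,\partial_{\hu}h)+O(\beta y\hat y,\beta^2).
\end{equation}
Here the leading term is read off from (\ref{Q}), the term $2h$ is fixed by the first relation (\ref{biq}), and the linear terms by (\ref{dL}). The tetrahedral symmetry turns (\ref{exp0}) into the expansion for $\beta=\alpha+z$, $z\to0$:
\begin{equation}\label{expz}
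 Q\propto(\psi-\hu)(\hp-u)-2zh+O\bigl(z(\psi-\hu),z(\hp-u),z^2\bigr).
\end{equation}

\begin{statement}\label{st:cube}
Let $S\in\sll$ and $\hat S=L_{\alpha,\mu}(u,\hu)_*S$. The vector field
\[
 \dot u=\langle h_\mu(u,\cdot),S\rangle,\quad
 \dot{\hu}=\langle h_\mu(\hu,\cdot),\hat S\rangle,\quad
 \dot\psi=\langle h_{\mu-\lambda}(\psi,\cdot),S\rangle,\quad
 \dot{\hp}=\langle h_{\mu-\lambda}(\hp,\cdot),\hat S\rangle
\]
is tangent to the hypersurface $Q_{\alpha,\lambda}(u,\hu,\psi,\hp)=0$.
\end{statement}

\begin{proof}
The claim is linear in $S$, so we may take $S=(\,\cdot-\chi)^2$. Build a cube over the face $(u,\hu,\psi,\hp)$, with vertical label $\mu$ and with $\chi$ above $u$. Keep the top face fixed and vary $u$ with speed $h_\mu(u,\chi)$. By 3D-consistency, the bottom face continues to satisfy its equation. The second expression in (\ref{side}) gives the stated speed of $\hu$. The first one, applied to the edges $(u,\psi)$ and $(\hu,\hp)$, gives the speeds of $\psi$ and $\hp$.
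\end{proof}

\subsection{The hierarchy on a staircase}

Fix labels $\gamma_n=\gamma_{n+m}$ such that
\begin{equation}\label{gen}
 \gamma_n\notin E_2,\qquad \gamma_n-\gamma_{n'}\notin E_2\quad\text{for } n\not\equiv n'.
\end{equation}
All congruences are modulo $m$. Put
\[
 h_n=h_{\gamma_n}(u_n,u_{n+1}),\quad
 L_n(\lambda)=L_{\gamma_n,\lambda}(u_n,u_{n+1}),\quad \partial_n=\partial/\partial u_n.
\]
Let $K$ be the field of rational functions of finitely many $u_n$, and let $T^m:u_n\mapsto u_{n+m}$. A family $a_n$ is called periodic if $a_{n+m}=T^ma_n$. We often use the following rule.

\smallskip\noindent
(EV) \emph{Let $M>0$ be a multiple of $m$. If $a$ and $T^Ma$ are expressed through each other by formulas involving only $u_p,\dots,u_{q+M}$, then $a$ depends only on $u_p,\dots,u_q$.}
\smallskip

Indeed, if the last variable in $a$ were $u_s$ with $s>q$, then $T^Ma$ would contain $u_{s+M}$, which is absent from its expression through $a$. The first variable is treated likewise. The rule applies also to points of a projective space over $K$.

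Fix $j$ and put $\lambda=\gamma_j+z$. The recurrence $\psi_{n+1}=L_n(\lambda)\psi_n$ has unique periodic solutions $\psi^\pm_n\in K[[z]]$ with
\[
 \psi^+_n=u_{n+1}+O(z),\quad \psi^-_{n+1}=u_n+O(z)\quad\text{for } n\equiv j.
\]
To see this, note that $L_n$ is invertible at $z=0$ for $n\not\equiv j$. For $n\equiv j$, equation (\ref{expz}) gives
\[
 \psi^+_n=u_{n+1}+\frac{2zh_n}{\psi^+_{n+1}-u_n}+\dots,\qquad
 \psi^-_{n+1}=u_n+\frac{2zh_n}{\psi^-_n-u_{n+1}}+\dots,
\]
so every period determines one more coefficient. For $j<n\le j+m$, the coefficient of $z^d$ in $\psi^+_n$ involves $u_n,\dots,u_{j+1+(d+1)m}$ and really depends on the last of these variables. The coefficient of $z^d$ in $\psi^-_n$ involves $u_{j-dm},\dots,u_n$ and really depends on the first. The series $L_n'(\psi^\pm_n)$ has valuation $\mp1$ for $n\equiv j$, and $0$ otherwise.

Define $X^{j,d}_n$ and $V^{j,d}_n(\lambda)\in\sll$, $d\ge0$, by
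\begin{equation}\label{XV}
 Y_{\gamma_j+z}(u_n;\psi^+_n,\psi^-_n)=\sum_dz^dX^{j,d}_n,\qquad
 Y_{\gamma_j+z-\lambda}(\,\cdot\,;\psi^+_n,\psi^-_n)=\sum_dz^dV^{j,d}_n(\lambda).
\end{equation}
In the second formula $\lambda$ is a free parameter. The vector fields $X^{j,d}=\sum_nX^{j,d}_n\partial_n$ are linearly independent, since their components at a given site have different last variables. Let $I^{j,d}$ be the coefficient of $z^d$ in the formal sum $\sum_n\rho_n$, where $\rho_n=-\frac12\log L'_n(\psi^+_n)$ and the constant $\log z$ is dropped.

For a derivation $\delta=\sum\delta_n\partial_n$, formulas (\ref{dL}) show that the variation of $L_n$ is $\delta L_n=W_n(\delta)\circ L_n$, where
\begin{equation}\label{W}
 W_n(\delta)=\bigl(\delta_n\,h_\lambda(u_{n+1},\cdot)
   -\delta_{n+1}\,L_{n*}h_\lambda(u_n,\cdot)\bigr)/h_n\in\sll.
\end{equation}

\begin{theorem}\label{th:hier}
(i) The flow $\partial_tu_n=X^{j,d}_n$ has the Lax pair
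\begin{equation}\label{Lax}
 \psi_{n+1}=L_n(\lambda)\psi_n,\quad \partial_t\psi_n=V^{j,d}_n(\lambda)(\psi_n),
\end{equation}
that is, $W_n(X^{j,d})=V^{j,d}_{n+1}-L_{n*}V^{j,d}_n$.

(ii) The flows are Hamiltonian:
\begin{equation}\label{Ham}
 (JX^{j,d})_n:=\frac{X^{j,d}_{n+1}}{h_n}-\frac{X^{j,d}_{n-1}}{h_{n-1}}=\partial_nI^{j,d}.
\end{equation}
They commute, and each of them preserves all the functionals $I^{j,d}$, which are linearly independent.

(iii) For a linear combination of the flows $X^{j,0}$, a solution $\chi_n$ of the Lax pair satisfies the same lattice equation as $u_n$.
\end{theorem}

\begin{proof}
(i) Apply Statement \ref{st:cube} with $\mu=\gamma_j+z$ and $S=D_n:=D_{\psi^+_n,\psi^-_n}$. Then $\hat S=D_{n+1}$, and it remains to expand in $z$.

(ii) A M\"obius map satisfies
\begin{equation}\label{Mob}
 L'(p)L'(q)=\Bigl(\frac{Lp-Lq}{p-q}\Bigr)^2,\quad\text{hence}\quad
 \frac{L''(p)}{L'(p)}=\frac{2L'(p)}{Lp-Lq}-\frac2{p-q}.
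\end{equation}
For any $\delta$ we have
\[
 \delta\psi^+_{n+1}=L'_n\delta\psi^+_n+W_n(\psi^+_{n+1}),\quad
 \delta\log L'_n(\psi^+_n)=\frac{L''_n}{L'_n}\delta\psi^+_n+W'_n(\psi^+_{n+1}).
\]
Together with (\ref{Mob}) this gives
\begin{equation}\label{drho}
 \delta\rho_n=\langle W_n(\delta),D_{n+1}\rangle
 -\frac{\delta\psi^+_{n+1}}{\psi^+_{n+1}-\psi^-_{n+1}}
 +\frac{\delta\psi^+_n}{\psi^+_n-\psi^-_n}.
\end{equation}
By (\ref{W}), the first term equals $(X_{n+1}\delta_n-X_n\delta_{n+1})/h_n$, where $X_n$ is the first series (\ref{XV}). This proves (\ref{Ham}).

If $\delta$ is one of the flows, then by (i) the same term equals $\langle V_{n+1},D_{n+1}\rangle-\langle V_n,D_n\rangle$, with $V_n$ expanded in a Laurent series at $\gamma_j$. So all $I^{j,d}$ are conserved.

The operator $J$ corresponds to the 2-form $\sum du_n\wedge du_{n+1}/h_n$, which is closed term by term. By Cartan's formula, $J[X,\tilde X]$ is the gradient of $X(\tilde I)$ for any two of our flows, so it vanishes. Finally, $J$ is injective on periodic families. Indeed, if $JZ=0$ then $Z_n=Z_n(u_n)$ by (EV), and $Z_{n+1}h_{n-1}=Z_{n-1}h_n$ forces $Z=0$, because $h_n$ is not a product of functions of one variable. Hence the flows commute and the functionals are independent.

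(iii) Let $p_n,q_n$ be the values of $\psi^\pm_n$ at $z=0$, and let $M_n=L_{\lambda,\gamma_j}(u_n,\chi_n)$. By (\ref{push}),
\[
 Y_{\gamma_j-\lambda}(\chi_n;p_n,q_n)=Y_{\gamma_j}(\chi_n;M_np_n,M_nq_n).
\]
For $n\equiv j$, the equation of the face $(u_n,u_{n+1},\chi_n,\chi_{n+1})$ says that $M_np_n=\chi_{n+1}$ and $M_{n+1}q_{n+1}=\chi_n$. For other $n$, 3D-consistency shows that $M_np_n$ and $M_nq_n$ are transported by $L_{\gamma_n,\gamma_j}(\chi_n,\chi_{n+1})$. So they are the quantities $p_n,q_n$ of the sequence $\chi$.
\end{proof}

\section{Autonomous lattice equations}\label{s:aut}

Let $\eps$ be a primitive $m$-th root of unity such that $\eps^4g_2=g_2$ and $\eps^6g_3=g_3$. Then $\lambda\mapsto\eps\lambda$ is an automorphism of $E$. The possibilities are:
\begin{center}
\begin{tabular}{l|cccc}
curve & arbitrary & $g_2=0$ & $g_3=0$ & $g_2=g_3=0$\\ \hline
$m$ & $1,2$ & $3,6$ & $4$ & arbitrary
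\end{tabular}
\end{center}
Put
\[
 \gamma_n=\eps^n\gamma,\quad u_n=\eps^{-2n}v_n,\quad T:v_n\mapsto v_{n+1}.
\]
We assume (\ref{gen}), which excludes finitely many $\gamma\in E$.

\begin{theorem}\label{th:aut}
(i) The flows $\partial_{t_d}=\sum_{j=0}^{m-1}\eps^{(d+1)j}X^{j,d}$ are autonomous lattice equations for $v$, of orders $(d+1)m$. The first of them is
\begin{equation}\label{main}
 v_{,t}=\sum_{j=0}^{m-1}\eps^j\,Y_{\eps^j\gamma}
 \bigl(u_0;\;L_0^{-1}\cdots L_{j-1}^{-1}u_{j+1},\;
 L_{-1}\cdots L_{j-m+1}u_{j-m}\bigr),
\end{equation}
where $L_n=L_n(\eps^j\gamma)$ in the $j$-th term, and empty products are identity maps.

(ii) Equation (\ref{main}) has the Lax pair (\ref{Lax}) with $V_n=\sum_j\eps^jV^{j,0}_n$, the B\"acklund transformation $u\to\chi$, the commuting symmetries $\partial_{t_d}$, and infinitely many independent autonomous conservation laws.

(iii) If $v_s$ is the last, or $v_{-s}$ the first, variable in an autonomous symmetry of (\ref{main}), and $s>0$, then $m$ divides $s$.

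(iv) Up to a scaling of $t$, equation (\ref{main}) is (\ref{Yam}) for $m=1$ and (\ref{Adl}) for $m=2$.
\end{theorem}

\begin{proof}
(i), (ii) Multiply all labels by $\eps$ and all variables by $\eps^{-2}$. Then $Q$, $h$ and $Y$ are multiplied by $\eps^{-9}$, $\eps^{-5}$ and $\eps^{-3}$. Since $Tu_n=\eps^2u_{n+1}$, the series $\psi^\pm_n(z)$ for $j$ is taken by $T$ to $\eps^2\psi^\pm_{n+1}(\eps z)$ for $j+1$. Hence
\[
 TX^{j,d}_n=\eps^{d+3}X^{j+1,d}_{n+1},\quad TI^{j,d}=\eps^dI^{j+1,d}.
\]
Therefore $\partial_{t_d}$ commutes with $T$, and the functionals $\sum_j\eps^{jd}I^{j,d}$ are $T$-invariant. The rest follows from Theorem \ref{th:hier}.

(iii) Write (\ref{main}) as $u_{n,t}=f_n$ and put $f_{n,i}=\partial_{n+i}f_n$. Only the term $j\equiv n-1$ contains $u_{n+m}$, and
\begin{equation}\label{fm}
 f_{n,m}=-\eps^{n-1}\frac{h_{n-1}\,\partial_{n+m}p}{(p-u_{n-1})^2},\quad
 p=L_n^{-1}\cdots L^{-1}_{n+m-2}u_{n+m}.
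\end{equation}
This function depends on $u_{n-1},\dots,u_{n+m}$, and $\partial_{n-1}\partial_{n+m}\log f_{n,m}\ne0$. Consequently, for $n\not\equiv n'$,
\begin{equation}\label{ineq}
 \frac{f_{n,m}}{f_{n',m}}\ne b\,\frac{T^ma}{a}\quad
 \text{for all $a$, and all $b$ depending on $m+1$ consecutive variables.}
\end{equation}
Indeed, take logarithms, sum over all shifts by multiples of $m$, and apply $\partial_{n-1}\partial_{n+m}$. Exactly one term survives on the left and none on the right.

Now let $u_{n,\tau}=G_n$ be a symmetry with last variable $u_{n+s}$. The derivative of the commutator with respect to $u_{n+m+s}$ gives $f_{n+s,m}/f_{n,m}=T^ma/a$ with $a=\partial_{n+s}G_n$. So $s\equiv0$. The first variable is treated in the same way, using $f_{n,-m}$.

(iv) The case $m=1$ is immediate. For $m=2$ we have $\eps=-1$ and $u=v$. Put $A=\wp'(\gamma)$ and
\[
 P(x_1,x_0,x_2,x_3)=2A\,Q_{\gamma,-\gamma}(x_0,x_1,x_2,x_3).
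\]
The line in (\ref{Q}) is now the tangent at $\gamma$. With $a=\wp(\gamma)$ this means $2Ak_1=12a^2-g_2$ and $2Ak_0=-4a^3-g_2a-2g_3$, and $P$ is the elliptic polynomial of \cite{A18}. It has the symmetry of a square. Equation (\ref{main}) reads
\[
 f=Y_\gamma(v;v_1,q)+Y_\gamma(v;p,v_{-1}),\quad
 P(v_{-2},v_{-1},v,q)=0,\quad P(p,v,v_1,v_2)=0.
\]
Let $\pi(x)=P(v_{-1},v,v_1,x)=P(x,v_{-1},v,v_1)$ and $c=-4A^2\wp'(2\gamma)$. The biquadratic identity and the formulas for $\partial_pY$, $\partial_qY$ give
\[
 \partial f/\partial v_{\pm2}=\pm c\,H(v_{-1},v)H(v,v_1)/\pi(v_{\pm2})^2.
\]
The right-hand side of (\ref{Adl}), multiplied by $c$, has the same derivatives and vanishes at $v_2=v_{-2}$. So it suffices to show that $f=0$ at $v_2=v_{-2}=v$.

At this point $p=\iota v_1$ and $q=\iota v_{-1}$, where the M\"obius involution $\iota$ is defined by $P(\iota x,v,x,v)=0$. By (\ref{biq}), $\iota'(x)=-h_\gamma(v,\iota x)/h_\gamma(v,x)$, that is, $\iota_*h_\gamma(v,\cdot)=-h_\gamma(v,\cdot)$. Hence $Y_\gamma(v;\iota v_1,v_{-1})=-Y_\gamma(v;v_1,\iota v_{-1})$, as required.
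\end{proof}

For example, let $m=3$, so that $g_2=0$ and $u_n=\eps^nv_n$. The equation is
\begin{multline*}
 v_{,t}=Y_\gamma(u_0;u_1,L_{-1}L_{-2}u_{-3})
 +\eps Y_{\eps\gamma}(u_0;L_0^{-1}u_2,L_{-1}u_{-2})\\
 +\eps^2Y_{\eps^2\gamma}(u_0;L_0^{-1}L_1^{-1}u_3,u_{-1}).
\end{multline*}
All the maps $L_n$ here are obtained from $Q_{\gamma,\eps\gamma}$ by scaling and by the exchange $\eps\leftrightarrow\eps^2$. Up to a factor, this polynomial is (\ref{Q}) with
\[
 k_1=2,\quad k_0=\eps^2a,\quad
 (a_1,a_2,a_3)=\Bigl(a,\ \eps a,\ \eps^2\frac{g_3-a^3}{3a^2}\Bigr),\quad a=\wp(\gamma).
\]

\section{Difference substitutions}\label{s:subs}

From now on $K$ is the field of meromorphic functions of finitely many $v_n$, each ranging over one fixed domain in $\mathbb C$. A difference substitution of order $k$ is a function
\[
 w=\varphi(v,\dots,v_k)\in K,\quad
 \partial_0\varphi\ne0,\quad \partial_k\varphi\ne0,
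\]
such that, by virtue of (\ref{main}), $w_{,t}$ is a function of finitely many $w_n=T^nw$.

\begin{theorem}\label{th:subs}
If $g_2^3\ne27g_3^2$, then every difference substitution from equation (\ref{main}) has order $k=0$.
\end{theorem}

Suppose that $k\ge1$. We show that some variations preserving $w$ act on the Lax pair by gauge transformations which are elliptic in $\lambda$. We then show that no such variation exists.

Let $D_t$ be the derivation (\ref{main}) and $\varphi_{n,i}=\partial_{n+i}w_n$. We have $d(D_tw_n)=\sum_ig_{n,i}\,dw_{n+i}$, where $g_{n,i}$ are functions of the $w$'s. Comparison of the extreme variables shows that $|i|\le m$ and
\begin{equation}\label{gm}
 g_{n,m}=f_{n+k,m}\,\varphi_{n,k}/T^m\varphi_{n,k}.
\end{equation}
Let $F_0$ be the space of derivations $\delta=\sum\delta_n\partial_n$, $\delta_n\in K$, which annihilate all $w_n$:
\begin{equation}\label{F0}
 \varphi_{n,0}\delta_n+\dots+\varphi_{n,k}\delta_{n+k}=0.
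\end{equation}
It has dimension $k$ over $K$. It is invariant under conjugation by $T$ and under commutation with $D_t$. Solving (\ref{F0}) in both directions, we find for each $\delta\in F_0$ a number $R$ such that
\begin{equation}\label{loc}
 \partial_s\delta_n=0\quad\text{if}\quad
 n\ge0,\ s<-R,\quad\text{or}\quad n\le0,\ s>R.
\end{equation}

\subsection{Variations which preserve the Floquet multipliers}

\begin{statement}\label{st:line}
No nonzero $\delta\in F_0$ satisfies $\delta_{n+m}=\varkappa\,T^m\delta_n$ for all $n$, where $\varkappa=1$ or $\varkappa=g_{l,m}/g_{l',m}$ with $l\not\equiv l'$.
\end{statement}

\begin{proof}
By (\ref{F0}) and (EV), the projective point $(\delta_n:\dots:\delta_{n+k-1})$ depends only on $u_n,\dots,u_{n+k-1}$. Let $\delta_n\ne0$. The ratio $\delta_{n+m}/\delta_n$ can be computed from the block of $k$ sites which starts at $n$, and also from the block which ends at $n+m$. So it depends only on $u_n,\dots,u_{n+m}$. It equals $\varkappa\,T^m\delta_n/\delta_n$, and therefore (\ref{gm}) and (\ref{ineq}) exclude the second kind of $\varkappa$.

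Let $\varkappa=1$. Every periodic element of $F_0$ has the form $\delta_n=\delta_n(u_n)$. Indeed, suppose that $\delta_n$ depends on $u_s$, with $s-n>0$ as large as possible. Then $u_s$ occurs in only one term of the relation (\ref{F0}) which ends with $\delta_n$, which is impossible. The case $s<n$ is similar.

This applies also to $[\delta,D_t]$, so $\delta f_n-\delta'_nf_n$ depends only on $u_n$. Applying $\partial_{n+m}$ we get
\begin{equation}\label{point}
 \delta f_{n,m}/f_{n,m}=\delta'_n-\delta'_{n+m}.
\end{equation}
By (\ref{fm}), $f_{n,m}=B/(u_{n+m}-Z)^2$ with $B,Z$ independent of $u_{n+m}$. Regarded as a differential equation in $u_{n+m}$, relation (\ref{point}) shows that $\delta_{n+m}$ is a polynomial of degree at most 2. Thus (\ref{point}) is an identity between rational functions.

The function $f_{n,m}$ has a simple zero along $h_{n-1}=0$, so $\delta$ is tangent to this curve. The M\"obius flow of $\delta_{n-1}$ then fixes the four branch points of the curve over the $u_{n-1}$-line. Hence $\delta_{n-1}=0$ for every $n$.
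\end{proof}

Next we construct a formal solution of the linearized equation. Adjoin to $K$ the parameter $\lambda$ and a generic solution $\chi_n$ of the Lax pair. By (\ref{side}), the derivations annihilating $\lambda$ and all $\chi_n$ are the multiples of a single one, $\xi$, with
\begin{equation}\label{xi}
 \xi_0=1,\quad \frac{\xi_{n+1}}{\xi_n}
 =\frac{h_\lambda(u_{n+1},\chi_{n+1})}{h_\lambda(u_n,\chi_n)L'_n(\chi_n)}.
\end{equation}
By Theorem \ref{th:hier}(iii), $[\xi,D_t]$ also annihilates all $\chi_n$. So $[\xi,D_t]=a\xi$ for some $a$, and $\eta_n=\xi w_n$ satisfies
\begin{equation}\label{eta}
 D_t\eta_n+a\eta_n=\sum_{i=-m}^mg_{n,i}\eta_{n+i}.
\end{equation}

Fix $j$ and substitute $\lambda=\gamma_j+z$, $\chi_n=\psi^-_n$. This is allowed because $\psi^-_n$ satisfies the $t$-part of the Lax pair. In fact, $D_t\psi^-_n-V_n(\psi^-_n)$ is periodic and is multiplied over a period by a series of valuation 1, so it vanishes.

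Now $\xi_{n+1}/\xi_n$ has valuation $-1$ for $n\equiv j$, and $0$ otherwise. Choose $l$ with $l+k\equiv j+1$. The leading term of $\eta_l$ comes from $\varphi_{l,k}\xi_{l+k}$ alone. Therefore
\[
 \zeta_s=\eta_{l+s}/\eta_l\in K[[z]]\quad(0\le s<m),
\]
and the multiplier $\Lambda=\eta_{l+m}/\eta_l$ has valuation $-1$.

\begin{statement}\label{st:F}
There is a nonzero subspace $F\subset F_0$, closed under commutators and invariant under conjugation by $T$, whose elements annihilate the series $\Lambda$ and its shifts by multiples of $m$, for every $j$.
\end{statement}

\begin{proof}
Put $e=a+D_t\log\eta_l$. Equation (\ref{eta}) gives
\begin{equation}\label{zeta}
 T^me-e=D_t\log\Lambda,\qquad
 D_t\zeta_s+e\zeta_s=\sum_ig_{l+s,i}\frac{\eta_{l+s+i}}{\eta_l}.
\end{equation}
The ratios on the right are of the forms $\zeta_{s'}$, $T^{-m}(\zeta_{s'}/\Lambda)$, and $\Lambda T^m\zeta_{s'}$ with $s'\le s$.

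Let $e^{(d)},\Lambda^{(d)},\zeta^{(d)}_s$ be the coefficients of $z^d$ in $ze,z\Lambda,\zeta_s$. For $d=0,1,\dots$ list them in the order
\[
 e^{(d)},\ \Lambda^{(d)},\ \zeta^{(d)}_1,\dots,\zeta^{(d)}_{m-1},
\]
and insert after each coefficient its successive $D_t$-derivatives. Join the lists for $j=0,\dots,m-1$. Let dots stand for rational expressions in the preceding members of the list and in functions of the $w$'s. By (\ref{zeta}) and induction, such expressions are stable under $T^{\pm m}$, and
\[
 T^me^{(d)}=e^{(d)}+\dots,\quad
 \Lambda^{(d)}=\dots,\quad
 T^m\zeta^{(d)}_s=\frac{g_{l,m}}{g_{l+s,m}}\zeta^{(d)}_s+\dots
\]
The last relation uses $e^{(0)}=g_{l,m}\Lambda^{(0)}\ne0$. The $D_t$-derivatives satisfy relations of the same form.

Let $F$ be the annihilator of the whole list in $F_0$. It is closed under commutators. It is $T$-invariant, because $T$ takes the series for $j$ to those for $j+1$, with $z\to\eps z$.

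Suppose that $F=0$. Since $F_0$ is finite-dimensional, there is a member $b$ of the list at which the annihilator drops to zero. The annihilator of the preceding members is a $T^m$-invariant line, spanned by some $\delta$ with $\delta b=1$. From $T^mb=\varkappa b+\dots$ we get $\delta\circ T^m=\varkappa\,T^m\circ\delta$. This contradicts Statement \ref{st:line}.
\end{proof}

\subsection{Gauge transformations}

Denote $K(E)=K(\wp(\lambda),\wp'(\lambda))$.

\begin{statement}\label{st:U}
There are $K$-linear maps $U_n:F\to\sll(K(E))$ such that, for every $j$,
\begin{gather}
\label{U1}
 W_n(\delta)=U_{n+1}(\delta)-L_{n*}U_n(\delta),\qquad
 \delta\psi^\pm_n=U_n(\delta)(\psi^\pm_n),\\
\label{U2}
 U_n([\delta,\tilde\delta])=\delta U_n(\tilde\delta)-\tilde\delta U_n(\delta)
 +[U_n(\delta),U_n(\tilde\delta)].
\end{gather}
They satisfy $U_n(\lambda+\omega)=M_{\omega*}U_n(\lambda)$ for $\omega\in E_2$. The shift $T$ takes $U_n(\delta)$ to $U_{n+1}(T\delta T^{-1})$, up to the scaling of $\lambda$ and $\psi$.
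\end{statement}

\begin{proof}
We say that a Laurent series in $z$ has finite range if all its coefficients depend on one finite set of variables.

\emph{Formal solution.} Fix $j$ and $\delta\in F$. Write $\psi^\pm=\psi^\pm_0$ and $\Pi=L_{m-1}\cdots L_0$. Put $b^-=\eta_l\,h_\lambda(u_0,\psi^-)$ and $b^+=(\psi^+-\psi^-)^2/b^-$. By (\ref{xi}) and (\ref{Mob}),
\[
 \Pi'(\psi^\pm)=\Lambda^{\pm1}\,T^mb^\pm/b^\pm.
\]
Let $\sigma^\pm=\delta\log b^\pm$. Since $\delta$ annihilates the shifts of $\Lambda$, for every positive multiple $N$ of $m$ we have
\[
 \sigma^+=\delta\log T^Nb^+-\delta\log(L_{N-1}\cdots L_0)'(\psi^+).
\]
Any given coefficient of $T^Nb^+$ depends only on $u_n$ with $n\ge0$, once $N$ is large. By (\ref{loc}), $\sigma^+$ is independent of $u_s$ for $s<-R$, and so are $\psi^+$ and $\delta\psi^+$. In the same way, $\sigma^-,\psi^-,\delta\psi^-$ are independent of $u_s$ for $s>R$. By the definition of $b^+$,
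\begin{equation}\label{sigma}
 (\sigma^++\sigma^-)(\psi^+-\psi^-)=2(\delta\psi^+-\delta\psi^-).
\end{equation}
Applying $\partial_s\partial_{s'}$ with $s>R$, $s'<-R$, we get
\[
 \partial_s\sigma^+\,\partial_{s'}\psi^-=\partial_{s'}\sigma^-\,\partial_s\psi^+.
\]
The series $\psi^\pm$ depend on arbitrarily distant variables. So there is one series $C$ such that $\partial_s\sigma^+=2C\partial_s\psi^+$ and $\partial_{s'}\sigma^-=2C\partial_{s'}\psi^-$ for all such $s,s'$. It depends only on $u_{-R},\dots,u_R$, and the same is then true of $B^\pm=\sigma^\pm-2C\psi^\pm$. With $B=(B^++B^-)/2$, relation (\ref{sigma}) becomes
\[
 \delta\psi^+-B\psi^+-C(\psi^+)^2=\delta\psi^--B\psi^--C(\psi^-)^2=:A.
\]
Thus $A$ also depends only on $u_{-R},\dots,u_R$.

Put $U_0=A+B\psi+C\psi^2$ and define the other $U_n$ by the first relation (\ref{U1}). They have finite range and satisfy the second relation. A polynomial whose coefficients have finite range cannot vanish at $\psi^+_n$ unless it is zero. Hence the second relation determines $U_n(\delta)$. This implies $K$-linearity, covariance under $T^m$, and (\ref{U2}).

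\emph{Rationality.} Let $\mathbf U$ be the column of the values of $U_0$ on a basis of $F$. Since $F$ is $T^m$-invariant, the first relation (\ref{U1}) gives
\[
 T^m\mathbf U=(G\otimes\Pi_*)\mathbf U+\mathbf W,
\]
where $G$ is an invertible matrix over $K$ and $\mathbf W$ is defined over $K(E)$. This identity has finite range. Take a multiple $N$ of $m$ much larger than this range, impose $u_{n+N}=u_n$, and iterate $N/m$ times:
\[
 (1-G_N\otimes\mathcal M_*)\mathbf U=\mathbf W_N,\quad
 \mathcal M=L_{N-1}\cdots L_0.
\]
Here $G_N$ is invertible and independent of $z$, and $\mathbf W_N$ is defined over $K(E)$.

Let $Z\in\sll(K(E))$ be a nonzero field vanishing at the two fixed points of $\mathcal M$. The eigenvalues of $\mathcal M_*$ on $Z^\perp$ have valuations $\pm N/m$. So the operator on the left is invertible on columns with entries in $Z^\perp$. Therefore $[U,Z]$ is defined over $K(E)$ for every entry $U$ of $\mathbf U$.

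The fixed points of $\mathcal M$ agree with $\psi^\pm$ up to an order in $z$ which grows with $N$. So they depend on some $u_s$ which does not occur in $\mathbf U$. Then $Z$ and $\partial_sZ$ are linearly independent, and $[U,\partial_sZ]$ is also defined over $K(E)$. The two commutators determine $U$, so $U\in\sll(K(E))$.

The same argument with $\mathbf W=0$ shows that the first relation (\ref{U1}) has only one $K$-linear, $T^m$-covariant solution of finite range. Hence all $j$ give the same $U_n$. The covariance under $T$ and $E_2$ follows from this uniqueness and (\ref{half}).
\end{proof}

\subsection{Proof of Theorem \ref{th:subs}}

We examine the poles of $U_n$ in $\lambda$.

\emph{1. There are no poles outside $E_2$ and $\gamma_j+E_2$.} At other points $L_n$ is invertible and $W_n$ is regular. So the poles of the map $U_n$ at such points do not depend on $n$. They form a finite $T^m$-invariant set and are therefore constant.

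Let $\mu$ be such a pole and $S_n:F\to\sll(K)$ the leading coefficient. Then $S_{n+1}=L_n(\mu)_*S_n$. The most singular term of (\ref{U2}) shows that the values of $S_n$ commute, so they span a line. By (EV), this line depends only on $u_n$. Its zeros give, locally, functions $\chi_n(u_n)$ with $\chi_{n+1}=L_n(\mu)\chi_n$. Differentiate this relation with respect to $u_n$ and use (\ref{biq}):
\[
 h_\nu(\chi_n,u_{n+1})=-\chi'_n\,h_{\gamma_n}(u_n,u_{n+1}),\quad \nu=\mu-\gamma_n.
\]
The left side is a nonzero polynomial in $u_{n+1}$, so $\chi_n$ is not constant. Write $u_n=\wp(x)$ and $\chi_n=\wp(y)$, choosing the sign of $y$ so that the roots match as $\wp(y\pm\nu)=\wp(x\pm\gamma_n)$. Comparing the derivatives (\ref{roots}) at a root, we get $dy/dx=-1$. Hence $y\pm\nu=-(x\pm\gamma_n)$. This gives $2\mu=0$, a contradiction.

\emph{2. There are no poles at $E_2$.} By covariance it suffices to consider $\lambda=0$. Put $\lambda=\tau^2$ and $\psi=u_n+\tau y$ at the site $n$. By (\ref{exp0}), the map $L_n$ becomes
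\begin{equation}\label{Ltau}
 y\hat y+2h_n+\tau(y\,\partial_nh_n+\hat y\,\partial_{n+1}h_n)+O(\tau^2)=0,
\end{equation}
which is regular and invertible at $\tau=0$. In the new coordinate, (\ref{U1}) and (\ref{U2}) hold for $\tilde U_n=U_n-\delta_n\partial_\psi$, and the variation of $L_n$ is regular. In $\tilde U_n$, even powers of $\tau$ multiply $y\partial_y$, and odd powers multiply $\partial_y$ and $y^2\partial_y$. Suppose that $\tilde U_n$ has a pole of order $d\ge1$ in $\tau$. Its singular terms are transported by (\ref{Ltau}), so $d$ does not depend on $n$.

Let $d$ be odd. The leading coefficient is $(A_n+C_ny^2)\partial_y$, with linear forms $A_n,C_n$ on $F$, and
\[
 A_{n+1}=2h_nC_n,\quad C_{n+1}=A_n/(2h_n).
\]
By the covariance under $T$, if one of these forms vanished then all of them would. So none vanishes. Equation (\ref{U2}) gives $A_n\wedge C_n=0$, that is, $A_n=b_nC_n$ with $b_n\in K$. Then $b_nb_{n+1}=4h_n^2$, and $b_n=b_n(u_n)$ by (EV). This is impossible, since $h_n$ does not factorize.

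Let $d$ be even, so that $d\ge2$ and
\[
 \tilde U_n=\tau^{-d}\bigl(B_ny+\tau(A_n+C_ny^2)+O(\tau^2)\bigr)\partial_y,\quad B_n\ne0.
\]
The coefficient of $\tau^{1-2d}$ in (\ref{U2}) gives $B_n\wedge A_n=B_n\wedge C_n=0$. So $A_n=a_nB_n$ and $C_n=c_nB_n$ with $a_n,c_n\in K$. Modulo $\tau^2$, the zeros of the field are $y=-\tau a_n$ and $1/y=-\tau c_n$. The map (\ref{Ltau}) interchanges the two kinds of zeros, which gives
\[
 -a_n=2h_nc_{n+1}-\partial_{n+1}h_n=2h_{n-1}c_{n-1}-\partial_{n-1}h_{n-1}.
\]
By (EV), $c_n=c_n(u_n)$. It follows that $a_n$ is a polynomial in $u_n$ alone. On the curve $h_n=0$ we get $a_n^2=(\partial_{n+1}h_n)^2=r(u_n)$, by (\ref{roots}). But $r$ is not a square.

So $\tilde U_n$ is regular in $\tau$. This means that $U_n$ is regular at $\lambda=0$ and
\begin{equation}\label{value}
 U_n(\delta)(u_n)\big|_{\lambda=0}=\delta_n.
\end{equation}

\emph{3. The poles at $\gamma_j$.} Fix $\delta\in F$. By (\ref{U1}), the values $U_n(\psi^\pm_n)$ are regular in $z$. Hence $U_n=\theta_nD_n+{}$(regular terms), where $\theta_n=U'_n(\psi^+_n)$. The difference $\theta_{n+1}-\theta_n=\delta\log L'_n(\psi^+_n)$ is regular. So the principal part $\sum_d\theta_{j,d}z^{-d-1}$ of $\theta_n$ does not depend on $n$.

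On the other hand, $Y_\alpha(\,\cdot\,;p,q)=-D_{p,q}/(2\alpha)+O(\alpha)$. By (\ref{XV}), $V^{j,d}_n$ has poles only at $\gamma_j+E_2$, and its principal part at $\gamma_j$ is that of $\frac12z^{-d-1}D_n$. It is covariant under $E_2$, by (\ref{half}). Therefore
\[
 U_n(\delta)-2\sum_{j,d}\theta_{j,d}V^{j,d}_n
\]
has no poles on $E$ and is independent of $\lambda$. It is invariant under all $M_\omega$, so it is zero. By (\ref{value}) and (\ref{XV}),
\[
 \delta=2\sum_{j,d}\theta_{j,d}X^{j,d},\quad \theta_{j,d}\in K.
\]

Suppose that $\theta_{j,d}\ne0$, with $d$ as large as possible. Take a large $n$ with $n+k\equiv j+1$. In (\ref{F0}), the variable $u_{n+k+(d+1)m}$ occurs only through $X^{j,d}_{n+k}$, which really depends on it. This is impossible. Hence $\delta=0$ and $F=0$, contrary to Statement \ref{st:F}. The theorem is proved. \qed

\begin{remark}
The smoothness of the curve cannot be dropped. For $m=2$, the trigonometric and rational equations admit the substitution $w=H/P-1$ of order 3 \cite{A18}. In those cases step 3 fails, because $U_n$ may have a pole at the singular point of the curve.
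\end{remark}

\section*{Conclusion}

The Yamilov and Adler lattices belong to a family of integrable elliptic equations indexed by the automorphisms of the curve. The family has members of orders 1, 2, 3, 4 and 6, and its cuspidal degeneration has members of every order. On a smooth curve, none of these equations is a modification of another autonomous scalar lattice.

The restriction to these five orders is a property of our construction. We have not proved that elliptic scalar lattices of other minimal orders do not exist. Theorem \ref{th:subs} also leaves open whether some scalar lattice can be mapped by a non-point substitution into (\ref{main}).

\end{document}
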